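\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}{Remark}}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\ph{\varphi}\def\ep{\varepsilon}\def\cN{\mathcal N}
\def\dtv{d_{\mathrm{TV}}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Lip{Lip}

\title[Regularity threshold in the Breuer-Major theorem]{The regularity threshold for total variation in the Breuer-Major theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the derivative of the subordinating function $\ph$ may grow if the Breuer-Major theorem is to hold in total variation for every admissible Gaussian field, in every dimension. A bound $|\ph'(x)|\le W(|x|)$ is sufficient if and only if $\log\log W(R)=o(R^2)$. The positive result allows jumps and singularities, needs no integrability of $\ph'$, and controls the total variation distance by the Wasserstein distance. The counterexamples are bounded functions such that $\ph(X_0)$ has a density. The main tool is a multilinear form of Gebelein's inequality.

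\smallskip
\noindent{\bf Keywords:} Breuer-Major theorem, total variation, Gebelein's inequality, Lusin approximation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

Consider a centered stationary Gaussian field $X=(X_k)_{k\in\Z^\nu}$, $\nu\ge1$, with unit variance and covariance $\rho(k)=\E[X_0X_k]$. Write $\cN$ for a standard Gaussian variable and $\gamma$ for its law. A function $\ph\in L^2(\gamma)$ has \emph{Hermite rank at least $d\ge1$} if its Hermite expansion has the form $\sum_{q\ge d}a_qH_q$. Put
$$\Lambda_n=\{1,\dots,n\}^\nu,\quad N=n^\nu,\quad S_n=\sum_{k\in\Lambda_n}\ph(X_k),\quad V_n=\frac{S_n}{\sqrt{\Var S_n}}.$$
Breuer and Major \cite{BM} proved that, for such a function and $\rho\in\ell^d(\Z^\nu)$,
$$\frac{\Var S_n}{N}\to\sigma^2=\sum_{q\ge d}q!\,a_q^2\sum_k\rho(k)^q\qquad\text{and}\qquad \frac{S_n}{\sqrt N}\overset{d}{\to}\sigma\cN.$$
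We call $(X,\ph)$ a \emph{Breuer-Major pair} if these assumptions hold for some $d$ and $\sigma>0$. The last condition is automatic when $\ph$ is not a polynomial, since $\sum_k\rho(k)^q\to1$ as $q\to\infty$.

Nourdin, Peccati and Yang \cite[Problem P]{NPY} asked when $\dtv(V_n,\cN)\to0$. This is true for polynomials and false for step functions. They suggested that a threshold of regularity separates the two behaviours, and proposed its exact location as the goal of the subject. They also regarded a condition of the type $\ph'\in L^q(\gamma)$, $q\ge1$, as hard to avoid. We show that there is a threshold for the size of $\ph'$, and that it lies one exponential beyond such conditions.

\begin{theorem}\label{t:thr}
For a non-decreasing $W:[0,\infty)\to[3,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\dtv(V_n,\cN)\to0$ for every $\nu$ and every Breuer-Major pair such that $\ph$ is locally Lipschitz and $|\ph'(x)|\le W(|x|)$ a.e.
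\item[(b)] $\log\log W(R)=o(R^2)$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

Both implications come from stronger statements. Define the \emph{Lusin modulus}
$$L_\ph(\ep)=\inf\{\Lip(\psi):\ \gamma(\ph\ne\psi)\le\ep\},\qquad \ep>0.$$
If it is finite for all $\ep$, then $\ph$ has an \emph{approximate derivative} $\ph'$, characterized by $\ph'=\psi'$ a.e.\ on $\{\ph=\psi\}$ for every Lipschitz $\psi$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\nu\ge1$ and $\rho\in\ell^d(\Z^\nu)$. There is $\alpha=\alpha(\rho,d)>0$ with the following property. Let $\ph\in L^2(\gamma)$ have Hermite rank at least $d$. Assume that
\begin{equation}\label{e:L}
L_\ph(\ep)\le\exp(\ep^{-\alpha})\quad\text{for all small }\ep,
\end{equation}
and that $\ph'$ is not a.e.\ equal to a polynomial. Then $\dtv(V_n,\cN)\to0$. More precisely, if $\beta_n$ is the $1$-Wasserstein distance between $V_n$ and $\cN$, then for large $n$
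\begin{equation}\label{e:rate}
\dtv(V_n,\cN)\le C\beta_n\sqrt{\log(2+1/\beta_n)}+C/N .
\end{equation}
\end{theorem}

\begin{theorem}\label{t:neg}
\begin{enumerate}
\item[(i)] Let $\nu\ge8$ be even and let $\mathcal R\subset(0,\infty)$ be unbounded. There is a Breuer-Major pair on $\Z^\nu$ such that $\ph$ is bounded and locally Lipschitz, $\ph(X_0)$ has a density, and $\limsup_n\dtv(V_n,\cN)=1$. Moreover, $|\ph'|\le2$ outside a union of disjoint intervals $[R,R+3]$ with $R\in\mathcal R$, on which $|\ph'|\le\exp(e^{12R^2/(\nu-6)})$.
\item[(ii)] There is a Breuer-Major pair on $\Z^2$ such that $\ph$ is bounded, $\ph(X_0)$ has a bounded density, and the law of $S_n$ is singular for every $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:1}
(1) Condition \eqref{e:L} holds for every $\alpha>0$ if the total variation of $\ph$ on $[-R,R]$ is at most $\exp(e^{o(R^2)})$; see Section \ref{ss:lusin}. This covers the Sobolev space $\mathbb D^{1,1}$ and functions with jumps, such as $x\mathbf 1_{|x|>1}$. The condition also holds for $\log|x|$, for $|x|^p$ with $p>-1/2$, and for $\sin(e^{e^{|x|}})$, with any polynomial subtracted.

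(2) Some condition on $\ph'$ is needed, even when $\ph(X_0)$ has a density. The obstruction is of a classical type. Take $X_k=(Z_k-Z_{k-1})/\sqrt2$ with $Z_k$ independent, and $\ph(x)=x+\mathrm{sign}(x)$. Then $\E e^{2\pi iS_n}=e^{-2\pi^2}$ for all $n$, which rules out convergence in total variation.

(3) The sharpness in Theorem \ref{t:thr} refers to all dimensions together. We do not find the best $\alpha$ in a given dimension, and we do not know whether any growth condition is needed when $\nu=1$.
\end{remark}

\subsection{Discussion}

For polynomial $\ph$, convergence in total variation follows from a theorem of Nourdin and Poly \cite{NPo}: in a finite sum of Wiener chaoses, convergence in law to a non-constant limit implies convergence in total variation. For other functions and $\nu=1$, rates were obtained under various Sobolev conditions in \cite{NZ,KN}, and for $\ph\in\mathbb D^{1,4}$ of rank one or two in \cite{NPY,NNP}. To our knowledge, the most general previous result is that of Angst, Dalmao and Poly \cite{ADP}. They prove convergence, without a rate, for $\ph\in\mathbb D^{1,2}$ of any rank. These works apply the Malliavin-Stein method to $V_n$, and therefore need an integrable gradient.

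Estimate \eqref{e:rate} turns any Wasserstein bound, for instance those of \cite{NPP}, into a total variation bound. Transfers of this kind are known for smooth functionals \cite{BCP}.

For independent summands with finite variance, Prokhorov's theorem \cite{Pr} shows that a density for $\ph(X_0)$ is enough, however irregular $\ph$ may be. By Theorem \ref{t:neg}, this fails under the Breuer-Major hypothesis. The reason is that $\rho\in\ell^d$ allows singular spectral measures. The $N$ variables $(X_k)_{k\in\Lambda_n}$ may then span a space of dimension $O(N^{1/\nu})$, and none of them can be moved while the others stay fixed. This is also the main difficulty in Theorem \ref{t:main}.

The proof of that theorem has two ingredients. The first is a stretched exponential bound on characteristic functions, valid for arbitrary measurable functions (Proposition \ref{p:F}). It starts from Weyl differencing in the form used by Gowers \cite{Go}, and from a truncated product expansion like that of Gopalan, Kane and Meka \cite{GKM}. The terms are estimated by a multilinear Gebelein inequality, which is related to the moment bounds of Taqqu \cite[Lemma 4.5]{Ta} and of Bardet and Surgailis \cite{BS}. The second ingredient is a repeated integration by parts, in directions orthogonal to the sites already differentiated (Lemma \ref{l:ibp}).

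Section \ref{s:pre} collects the tools, and Section \ref{s:proof} proves Theorem \ref{t:main}. Section \ref{s:opt} proves Theorems \ref{t:neg} and \ref{t:thr}. The multilinear inequality is proved in the Appendix.

The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. Sums over sites run over $\Lambda_n$ unless stated otherwise.

\section{Preliminaries}\label{s:pre}

\subsection{The Gaussian setting}

We write $X_k=G(e_k)$, where $G$ is an isonormal process over a real Hilbert space $\mathfrak H$ and $\langle e_k,e_l\rangle=\rho(k-l)$. Set
$$B=\sum_{k\in\Z^\nu}|\rho(k)|^d,\qquad\vartheta=\max_{k\ne0}|\rho(k)|.$$
We have $\vartheta<1$, because $|\rho(k)|=1$ forces $|\rho(jk)|=1$ for all $j$. We fix an integer $D\ge4d$ such that $\sum_{k\in\Z^\nu\setminus\{0\}}|\rho(k)|^D\le1/6$.

Let $\pi_E$ be the orthogonal projection onto a subspace $E$. The Gram matrix of the vectors $e_k^{\otimes d}$ has norm at most $B$, and $\pi_E^{\otimes d}$ has rank $(\dim E)^d$. Hence
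\begin{equation}\label{e:dim}
\sum_k\|\pi_Ee_k\|^{2d}=\sum_k\|\pi_E^{\otimes d}e_k^{\otimes d}\|^2\le B(\dim E)^d.
\end{equation}

\subsection{Lipschitz approximation}\label{ss:lusin}

Let $\psi:\R\to\R$ be right-continuous with total variation $V$. The function
\begin{equation}\label{e:env}
\psi^L(x)=\inf_y\{\psi(y)+L|x-y|\}
\end{equation}
is $L$-Lipschitz. Where it differs from $\psi$, the uncentered maximal function of the measure $|d\psi|$ exceeds $L$. So $\{\psi^L\ne\psi\}$ has Lebesgue measure at most $CV/L$. Applying this classical fact on $[-R,R]$, with $R=\sqrt{2\log(4/\ep)}$, gives the first assertion of Remark \ref{r:1}.

\subsection{A multilinear Gebelein inequality}

For subspaces $E,F$, put $\theta(E,F)=\|\pi_E\pi_F\|$. Let $E_0,\dots,E_j$ be finite-dimensional subspaces, let $\theta_{ab}=\theta(E_a,E_b)$, and let $h_a$ be a square-integrable complex function of the restriction of $G$ to $E_a$. Gebelein's inequality, in the form proved in \cite{NPY}, says that
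\begin{equation}\label{e:geb}
|\E h_0h_1|\le\theta_{01}^{\,q}\|h_0\|_2\|h_1\|_2\quad\text{if $h_1$ has Hermite rank at least $q\ge1$.}
\end{equation}

We also use a theorem of Chen, Dafnis and Paouris \cite[Theorem 1]{CDP}. If standard Gaussian vectors $\xi_a$ are jointly Gaussian, with covariance at most $\mathrm{diag}(p_a\mathrm{Id})$, then $\E\prod|f_a(\xi_a)|\le\prod\|f_a(\xi_a)\|_{p_a}$. In particular,
\begin{equation}\label{e:cdp}
\E\prod_a|h_a|\le\prod_a\|h_a\|_{p_a},\qquad p_a=1+\sum_{b\ne a}\theta_{ab}.
\end{equation}
The next result combines the cancellation in \eqref{e:geb} with exponents close to $1$.

\begin{theorem}\label{t:geb}
Let $0<\delta\le1$ and $Q\ge j/\delta^2$. For $1\le a\le j$, put $\tau_a=\max_{0\le b\le j,\,b\ne a}\theta_{ab}$. Assume that $Q\tau_a\le1$ and that $h_a$ has Hermite rank at least $d_a\ge1$. Then
$$|\E h_0h_1\cdots h_j|\le\|h_0\|_{1+\delta}\prod_{a=1}^j(Q\tau_a)^{d_a/2}\|h_a\|_{1+\delta}.$$
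\end{theorem}

These three inequalities also apply to functions of $r$ independent copies of $G$, since replacing $E_a$ by $E_a\otimes\R^r$ does not change $\theta_{ab}$.

\section{Proof of the main result}\label{s:proof}

\subsection{A bound on characteristic functions}

Let $\psi:\R^r\to\R$ be measurable, and let $Z,Z_i^0,Z_i^1$ $(1\le i\le D)$ be independent standard Gaussian vectors in $\R^r$. For $s\in[0,1]$, set
$$\Theta_s\psi=\sum_{\omega\in\{0,1\}^D}(-1)^{|\omega|}\psi\Big(\sqrt{1-s^2}\,Z+\frac s{\sqrt D}\sum_{i=1}^DZ_i^{\omega_i}\Big),$$
and define $\eta(\psi)=1-\E\cos\Theta_1\psi$. Each argument of $\psi$ is standard Gaussian. Hence $\eta$ is uniformly continuous for convergence in Gaussian measure. By Lusin's theorem, $s\mapsto\Theta_s\psi$ is continuous in probability.

In this subsection, $Y=(Y_k)$ is an $\R^r$-valued field whose coordinates are independent copies of $X$. Constants depend only on $\rho$ and $d$.

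\begin{proposition}\label{p:F}
There is $\kappa>0$ such that, for every measurable $\psi$ and all linear forms $\ell_k$ on $\R^r$,
$$\Big|\E\exp\Big(i\sum_k(\psi+\ell_k)(Y_k)\Big)\Big|\le C\exp\big(-c\min\{N\eta(\psi),N^\kappa\}\big).$$
\end{proposition}

\begin{lemma}\label{l:small}
There are $\kappa>0$ and $N_0$ such that the following holds for $N\ge N_0$. If $\chi:\R^r\to\R$ is measurable, $\sin\chi$ has Hermite rank at least $D$, and $\eta:=1-\E\cos\chi(Y_0)\le N^{\kappa-1}$, then
$$\Big|\E\prod_ke^{i\chi(Y_k)}\Big|\le4e^{-N\eta/2}.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:F}]
Since $\Theta_0\psi=0$, we can choose $s$ such that $1-\E\cos\Theta_s\psi=\min\{\eta(\psi),N^{\kappa-1}\}$. Represent $Y$ as $\sqrt{1-s^2}\,Y^{(0)}+sD^{-1/2}\sum_{i=1}^DY^{(i)}$, with independent copies $Y^{(i)}$. Apply the Cauchy-Schwarz inequality $D$ times, duplicating $Y^{(1)},\dots,Y^{(D)}$ in turn. This bounds the $2^D$-th power of the left-hand side by $\E\prod_ke^{i\chi}$, where $\chi=\Theta_s\psi$ is evaluated at site $k$ on $2D+1$ independent copies of $Y$. The linear forms cancel because $D\ge2$.

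The function $\sin\chi$ is odd in each of the $D$ independent vectors $Z_i^0-Z_i^1$. Its Hermite rank is therefore at least $D$, and Lemma \ref{l:small} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:small}]
For $\kappa<1/2$, put
$$M=N^\kappa,\quad\bar\eta=M/N,\quad K=\lceil20M\rceil,\quad\ep=K^{-6},\quad\Delta=2B\ep^{-d}.$$
We shall meet finitely many quantities of the form $K^CN^{-c}$, with $c,C$ independent of $\kappa$. We choose $\kappa$ so small that they all tend to $0$, and we take $N$ large.

Write $e^{i\chi(Y_k)}=(1-\eta)(1+w_k)$ and $w_k=u_k+is_k$, with $u_k,s_k$ real. Both are centered, $s_k$ has Hermite rank at least $D$, and
$$|w_k|\le3,\qquad\E|w_k|^2\le3\eta,\qquad\E|u_k|\le3\eta.$$
Call two distinct sites \emph{adjacent} if $|\rho(k-l)|>\ep$. A \emph{core} of a set $J$ is a connected component of $J$ with at least three vertices. We write $w_J=\prod_{k\in J}w_k$.

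\smallskip\noindent\emph{Step 1: a truncated expansion.}
Order the sites and expand $\prod(1+w_k)$ one factor at a time. In each term, let $J$ be the set of sites at which $w$ has been chosen so far. If the next site $l$ is adjacent to a core of $J$, keep the factor $1+w_l$ whole. Otherwise split it into $1$ and $w_l$. Stop when $|J|=K$. This gives
\begin{equation}\label{e:exp}
\prod_k(1+w_k)=\sum_{|J|<K}w_Jb_J+\sum_mR_m\prod_{l>m}(1+w_l),
\end{equation}
where $R_m=\sum_{|J|=K,\,\max J=m}w_Jb_J$. The sums run over the sets produced by the procedure, and $b_J$ is the product of the factors kept whole.

A core never grows once it is formed. Removing its last vertex therefore leaves components of size at most two. So every $J$ in \eqref{e:exp} is $3$-colourable.

\smallskip\noindent\emph{Step 2: reduction to one estimate.}
To expand $|R_m|^2$ we use the \emph{doubled graph}. It has two vertices for each site $k$, carrying $w_k$ and $\overline{w_k}$, both with vector $e_k$. Distinct vertices are adjacent if the scalar product of their vectors exceeds $\ep$ in modulus. In both graphs, degrees are at most $\Delta$, and the terms $w_Jb_J$ that arise have these properties:
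\begin{itemize}
\item $|J|\le2K$, and $J$ is $6$-colourable;
\item $|b_J|\le(1-\eta)^{-2K\Delta}\le2$;
\item $b_J$ depends only on vertices in or adjacent to the cores of $J$.
\end{itemize}
We claim that, for any such family of terms with distinct sets $J$, and for $z\in\{1,2\}$,
\begin{equation}\label{e:key}
\sum_Jz^{|J|}|\E w_Jb_J|\le2e^{z^2P},\qquad P=\sum_{\text{edges }\{k,l\}}|\E w_kw_l|.
\end{equation}

By \eqref{e:geb} and \eqref{e:cdp}, vertices at distinct sites satisfy
$$|\E w_kw_l|\le6\eta|\rho(k-l)|^D+\E|u_ku_l|\le6\eta|\rho(k-l)|^D+C\bar\eta^{2/(1+\vartheta)}.$$
Hence $P\le N\eta/2+o(1)$ in the original graph, and $P\le6M$ in the doubled graph. With $z=2$, \eqref{e:key} gives $\E|R_m|^2\le2^{1-2K}e^{24M}$. Multiply \eqref{e:exp} by $(1-\eta)^N$, and recall that $(1-\eta)|1+w_l|=1$. Using \eqref{e:key} with $z=1$ for the first sum, we get
$$\Big|\E\prod_ke^{i\chi(Y_k)}\Big|\le2e^{-N\eta/2+o(1)}+2N2^{-K}e^{12M}\le3e^{-N\eta/2}+e^{-M}.$$
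This is the desired bound. It remains to prove \eqref{e:key}.

\smallskip\noindent\emph{Step 3: estimate of one term.}
Factor $w_J$ over the components of $J$. For a component $\{k\}$, write $w_k=u_k\pm is_k$. For a component $\{k,l\}$, write $w_kw_l=\E[w_kw_l]+u_{kl}$. Expand the product.

We call $s_k$ a \emph{unit of type $s$}, and $u_k,u_{kl}$ \emph{units of type $u$}. All units are centered, are bounded by $18$, and have $L^2$ norm at most $C\bar\eta^{1/2}$. Units of type $u$ have $L^1$ norm at most $6\bar\eta$. Let $E_a$ be the span of the vectors of a unit $a$. Since $\vartheta<1$, we have $\theta(E_a,F)\le C\max_{l\in a}\|\pi_Fe_l\|$ for every subspace $F$.

Fix one term of the expansion. Let $E$ be spanned by the vectors of the vertices in or adjacent to its cores. As long as some unit not yet attached has a vertex $l$ with $\|\pi_Ee_l\|>\ep$, declare one such unit \emph{attached} and add its vectors to $E$. At every stage, $\dim E\le K^C$. Let $E_0$ be the final space, and call the remaining units \emph{free}. Let $h_0$ be the product of $b_J$, the $w_k$ in the cores, and the attached units.

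Apply Theorem \ref{t:geb} to $h_0$ and the free units, with $\delta=1/K$ and $Q=2K^3$. This is allowed because $\tau_a\le C\ep$. Since $N^\delta\to1$, a free unit contributes at most
$$\omega_a(Q\tau_a)^{d_a/2},\qquad(\omega_a,d_a)=\begin{cases}(C\bar\eta^{1/2},D)&\text{for type }s,\\(C\bar\eta,1)&\text{for type }u.\end{cases}$$

Suppose that there are $n_0$ cores, with $n_1$ vertices in all, and $n_2$ attached units. We bound $\|h_0\|_{1+\delta}$ twice. Each time we keep some factors, apply \eqref{e:cdp} to them, and bound the others by constants.

First keep the attached units, together with at least $n_1/6$ pairwise non-adjacent core vertices. All exponents satisfy $(1+\delta)p_a\le2$, and we obtain $2C^{n_1+n_2}\bar\eta^{(n_1+n_2)/12}$.

Next keep three vertices from each core. They are not all at the same site, so $p_a\le2+\vartheta+2K\ep$. Thus $(1+\delta)p_a\le p:=(5+\vartheta)/2<3$, and we obtain $2C^{n_1+n_2}\bar\eta^{3n_0/p}$.

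The geometric mean of these bounds, with weights $1-p/3$ and $p/3$, gives
\begin{equation}\label{e:h0}
\|h_0\|_{1+\delta}\le2\bar\eta^{\,n_0}(CN^{-c})^{n_1+n_2}.
\end{equation}

\smallskip\noindent\emph{Step 4: summation.}
We sum these bounds over the free units, the attached units, the cores and the constant factors, in that order. Except in the last sum, powers of $z$ are absorbed in $C$.

Let $\dim F\le K^C$. By \eqref{e:dim}, $D\ge4d$ and H\"older's inequality, the sum over all possible units satisfies
\begin{align}
\sum_a\omega_a(Q\theta(E_a,F))^{d_a/2}&\le K^C\Big(\bar\eta^{1/2}\sum_l\|\pi_Fe_l\|^{D/2}+\bar\eta\sum_l\|\pi_Fe_l\|^{1/2}\Big)\notag\\
&\le K^CN^{-1/(4d)}.\label{e:one}
\end{align}

Let each free unit $a$ point to the free unit, or to the space $E_0$, that realizes $\tau_a$. Break ties by a fixed order on unordered pairs. The only cycles are then pairs of units pointing to each other. Hence the collection of free units can be built by a sequence of moves of two kinds.
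\begin{itemize}
\item Add a unit pointing to $E_0$ or to a unit already present. There are at most $2K+1$ targets, so the total weight of this move is $o(1)$ by \eqref{e:one}.
\item Add two units pointing to each other. The $\omega_a$ of all possible units of type $u$ add up to at most $K^C$, and $Q\tau_a\le1$. So pairs containing such a unit have total weight $o(1)$, again by \eqref{e:one}. Pairs of units of type $s$ have total weight at most
$$CMQ^D\sum_{k\in\Z^\nu:\,|\rho(k)|\le\ep}|\rho(k)|^D\le CK^{1+3D-6(D-d)}=o(1).$$
\end{itemize}
The sum over the free units is therefore at most $1+o(1)$, uniformly in $E_0$.

By \eqref{e:dim}, there are at most $K^C$ choices for each attached unit, given the cores and the previously attached units. Each costs $CN^{-c}$ in \eqref{e:h0}, so their sum is at most $1+o(1)$.

There are at most $2N\Delta^{2m}$ connected sets with $m$ vertices. The cores thus contribute at most
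$$\exp\Big(2N\bar\eta\sum_{m\ge3}(C\Delta^2N^{-c})^m\Big)=1+o(1).$$

Finally, the constant factors contribute at most $\prod_{\text{edges}}(1+z^2|\E w_kw_l|)\le e^{z^2P}$. The factor $2$ in \eqref{e:h0} is needed only when there is a core, since otherwise $b_J=1$ in our expansions. The total is $(1+o(1))e^{z^2P}$, which proves \eqref{e:key} for the terms used in Step 2.
\end{proof}

\subsection{Non-degeneracy at every scale}

From now on, $\ph$ satisfies the assumptions of Theorem \ref{t:main} with $\alpha=\kappa/8$, and $N$ is large. Put $L=2\exp(N^{\kappa/4})$. By \eqref{e:L}, there is an $L$-Lipschitz function $\tilde\ph$ such that $\tilde\ph'=0$ outside $[-N,N]$ and $\gamma(\ph\ne\tilde\ph)\le2N^{-2}$. Let $X'$ be an independent copy of $X$, and set
$$\tilde S(X)=\sum_k\tilde\ph(X_k),\quad g_h(x)=\frac{\tilde\ph(x+h)-\tilde\ph(x)}h,\quad X^h=X\cos h+X'\sin h.$$

\begin{lemma}\label{l:nd}
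There is $h_*=2^{-j_*}\le1$, independent of $N$, such that the following hold for $0<h\le h_*$, with constants independent of $h$.
\begin{enumerate}
\item[(i)] If $|t|\le4/h_*$, then $|\E e^{itS_n}|\le Ce^{-cNt^2}+Ce^{-cN^\kappa}$.
\item[(ii)] If $|t|\ge1/h$, then $\E\big|\E[e^{it\tilde S(X^h)}\mid X]\big|^2\le Ce^{-cN^\kappa}$.
\item[(iii)] If $v=\sum_kg_h(X_k)e_k$ and $E$ is spanned by at most three of the $e_k$, $k\in\Lambda_n$, then $\PP(\dist(v,E)<1)\le C(NL)^3e^{-cN^\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\ph'$ and $\Gamma=\sum_{\omega:\,\omega_1=0}(-1)^{|\omega|}g(D^{-1/2}\sum_iZ_i^{\omega_i})$. We first check that $\PP(\Gamma\ne0)>0$. Otherwise, the mixed differences of $g$ of order $D-1$ vanish for almost all base points and increments. Given a bounded interval, take $A$ large. For almost every base point in the interval, we can choose the increments so that $|g|\le A$ at all the other points involved. So $g$ is locally essentially bounded. Its distributional derivative of order $D-1$ then vanishes, and $g$ is a polynomial, contrary to the assumption.

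(i) Take a Lipschitz $\psi$ equal to $\ph$ outside a set of sufficiently small measure. With positive probability, $\Theta_1\ph=\Theta_1\psi$ and $\partial\Theta_1\psi/\partial Z_1^0=\Gamma/\sqrt D\ne0$. The gradient of a Lipschitz function vanishes a.e.\ on each level set. So the law of $\Theta_1\ph$ is not carried by a countable set, and $\eta(t\ph)>0$ for $t\ne0$. By continuity and Fatou's lemma, $\eta(t\ph)\ge ct^2$ on each bounded interval. Apply Proposition \ref{p:F}.

For (ii) and (iii), let $\psi_0(x,y)=g(x)y$. Given the first coordinates, $\Theta_1\psi_0$ is a centered Gaussian variable of variance at least $\Gamma^2/D$. Hence $\eta(\psi_0)>0$. As $s\to0$, both
$$\frac{\ph(x\cos s+y\sin s)-\ph(x)}s\qquad\text{and}\qquad\frac{\ph(x+s)-\ph(x)}s\,y$$
converge to $\psi_0$ in measure. This is clear for Lipschitz functions, and follows for $\ph$ by approximation. So both functions have $\eta\ge\eta(\psi_0)/2$ when $s\le h_*$, for a suitable $h_*$. Replacing $\ph$ by $\tilde\ph$ changes them on a set of measure $o(1)$, uniformly in $s\le1$. We still have $\eta\ge c$ after this replacement.

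(ii) Let $s=1/|t|\le h$, and let $F_q$ be the chaotic components of $F=e^{it\tilde S}$. By Mehler's formula, the quantity to be bounded is
$$\sum_q(\cos h)^{2q}\|F_q\|_2^2\le\sum_q(\cos s)^q\|F_q\|_2^2=\E e^{it(\tilde S(X^s)-\tilde S(X))}.$$
Apply Proposition \ref{p:F} with $Y=(X,X')$.

(iii) For $y=\sum_kc_ke_k$, Proposition \ref{p:F} gives
$$e^{-2}\,\PP(\|v-y\|\le2)\le\E e^{-\|v-y\|^2/2}=\E e^{i\sum_k(g_h(X_k)-c_k)X'_k}\le Ce^{-cN^\kappa}.$$
(The middle identity is also used in \cite{ADP}.) Since $\|v\|\le NL$, it suffices to sum over a $1$-net of the ball of radius $NL$ in $E$.
\end{proof}

\subsection{Repeated integration by parts}

The next lemma treats at once any range of scales over which $g_h$ is almost constant. What matters is that $b:=4/(1+\vartheta)$ is larger than $2$.

\begin{lemma}\label{l:ibp}
Let $0<h_1\le h_0\le h_*$ and $\|g_{h_1}-g_{h_0}\|_{L^2(\gamma)}\le\ep$. Put $T=\sum_kh_1^{-1}\int_0^{h_1}\tilde\ph(X_k+x)\,dx$. Then, for every $f\in C_b^1(\R)$,
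$$|\E f'(T)|\le(NL)^C\Big(\frac{\|f\|_\infty}{h_0}+\big(\ep^b+e^{-cN^\kappa}\big)\|f'\|_\infty\Big).$$
\end{lemma}

\begin{proof}
Regard $G$ as a standard Gaussian vector in the span of $(e_k)_{k\in\Lambda_n}$. Put $\zeta_k=(g_{h_1}-g_{h_0})(X_k)$ and $v=\sum_kg_{h_0}(X_k)e_k$. Then $\nabla T=v+\sum_k\zeta_ke_k$, we have $|\zeta_k|\le2L$, and $v$ is a $(2NL/h_0)$-Lipschitz function of $G$.

For a set $I$ of at most three sites, let $v_I$ be the component of $v$ orthogonal to $(e_k)_{k\in I}$. Put $u_I=v_I/\max\{1,\|v_I\|^2\}$. This vector field is bounded by $1$ and is a $1$-Lipschitz function of $v$. It satisfies
$$\langle\nabla T,u_I\rangle=\min\{1,\|v_I\|^2\}+\sum_{l\notin I}\zeta_l\langle e_l,u_I\rangle,\qquad\langle\nabla\zeta_I,u_I\rangle=0,$$
where $\zeta_I=\prod_{k\in I}\zeta_k$. Let $\nabla^*u=\langle u,G\rangle-\mathrm{div}\,u$. For bounded Lipschitz $U$, Gaussian integration by parts gives
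\begin{align*}
\E[f'(T)\zeta_IU]={}&\E[f(T)\zeta_I\nabla^*(Uu_I)]+\E[f'(T)\zeta_IU(1-\|v_I\|^2)_+]\\
&-\sum_{l\notin I}\E\big[f'(T)\zeta_{I\cup\{l\}}\,U\langle e_l,u_I\rangle\big].
\end{align*}

Start from $I=\emptyset$ and $U=1$, and iterate on the last sum until $|I|=4$. This produces at most $CN^4$ terms. All the weights satisfy $|U|\le1$ and $\E|\nabla^*(Uu_I)|\le CN^2L/h_0$, which bounds the terms of the first kind. Terms of the second kind are bounded by Lemma \ref{l:nd}(iii). For the terms with $|I|=4$, the Cauchy-Schwarz inequality and \eqref{e:cdp} give
$$\E|\zeta_I|\le\max_{k\ne l}\E[\zeta_k^2\zeta_l^2]\le\|\zeta_k^2\|_{1+\vartheta}^2\le(2L)^2\ep^b.\qedhere$$
\end{proof}

\subsection{End of the proof}

We write $\|\cdot\|$ for the total variation norm of a signed measure, identified with the $L^1$ norm for densities. Fix an even Schwartz function $\Phi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\Phi_h=h^{-1}\Phi(\cdot/h)$.

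Carlson's inequality states that $\|f\|_1^2\le C\|f\|_2\|(x-a)f\|_2$. Together with Plancherel's identity, it gives, for any probability measure $\lambda$ and $a\in\R$,
\begin{equation}\label{e:carl}
\|\lambda*(\Phi_{h/2}-\Phi_h)\|^2\le C\Big(1+\int\frac{|x-a|}h\,d\lambda\Big)\Big(h\int_{1\le h|t|\le4}|\hat\lambda(t)|^2dt\Big)^{1/2}.
\end{equation}
Let $\mu$ and $\tilde\mu$ be the laws of $S_n$ and $\tilde S(X)$. Then $\|\mu-\tilde\mu\|\le4/N$.

\smallskip\noindent\emph{One small scale.}
Let $h\le h_*$. Apply \eqref{e:carl} to the conditional law of $\tilde S(X^h)$ given $X$, with $a=\tilde S(X)$, and average. Since $\E|\tilde S(X^h)-\tilde S(X)|\le CNLh$, Lemma \ref{l:nd}(ii) gives
\begin{equation}\label{e:step}
\|\tilde\mu*(\Phi_{h/2}-\Phi_h)\|\le(NL)^Ce^{-cN^\kappa}.
\end{equation}

\smallskip\noindent\emph{All small scales.}
Put $\ep=\exp(-N^{\kappa/2})$ and $m=\lceil4\log_2(1/\ep)\rceil$, and fix $J>j_*$. Split $\{j_*,\dots,J\}$ into consecutive \emph{windows} as follows. A window that starts at $i$ ends just before the first $j>i$ with $\|g_{2^{-j}}-g_{2^{-i}}\|_{L^2(dx)}>\ep$, or at $J$ if there is no such $j\le J$.

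We have $\hat g_h(t)=\mathsf m(ht)\widehat{\tilde\ph'}(t)$, where $|\mathsf m(t)-\mathsf m(t/2)|\le C\min\{|t|,1/|t|\}$. So $\sum_j|\mathsf m(2^{-j}t)-\mathsf m(2^{-j-1}t)|\le C$. By Plancherel's identity, the squared $L^2$ distances between the starts of consecutive windows add up to at most $C\|\tilde\ph'\|_2^2$. There are thus at most $CNL^2\ep^{-2}$ windows, whatever the value of $J$.

Consider a window $\{i,\dots,i'\}$ with $i'-i>2m$. Set
$$h_0=2^{-i},\qquad h_1=2^{-i'},\qquad h=2^{-m}h_0,\qquad h'=2^mh_1<h,$$
and let $\lambda$ be the law of the variable $T$ in Lemma \ref{l:ibp}. If $F$ is continuous and $|F|\le1$, then $F-F*\Phi_h=f'$ with $\|f\|_\infty\le Ch$ and $\|f'\|_\infty\le C$. Since $2^{-m}\le\ep^4\le\ep^b$, the lemma gives
$$\|\lambda-\lambda*\Phi_h\|\le(NL)^C(\ep^b+e^{-cN^\kappa}),$$
and the same bound holds for $h'$. Moreover $|T-\tilde S(X)|\le NLh_1$. So the convolution of $\lambda-\tilde\mu$ with $\Phi_h$ or $\Phi_{h'}$ has norm at most $CNL2^{-m}$. Therefore
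$$\|\tilde\mu*(\Phi_{h'}-\Phi_h)\|\le(NL)^C(\ep^b+e^{-cN^\kappa}).$$

At most $2m+1$ dyadic steps remain for each window, and we bound them by \eqref{e:step}. Altogether,
$$\|\tilde\mu*(\Phi_{2^{-J}}-\Phi_{h_*})\|\le(NL)^C\ep^{-2}\big(\ep^b+me^{-cN^\kappa}\big)\le C/N,$$
because $b>2$ and $\log(NL)\le CN^{\kappa/4}$. Let $J\to\infty$. The norm is lower semicontinuous for weak convergence, so
\begin{equation}\label{e:fine}
\|\mu-\mu*\Phi_{h_*}\|\le C/N.
\end{equation}

\smallskip\noindent\emph{Large scales.}
For $h_*\le h\le\sqrt N$, inequality \eqref{e:carl} and Lemma \ref{l:nd}(i) give
$$\|\mu*(\Phi_{h/2}-\Phi_h)\|\le C(\sqrt N/h)^{1/2}\big(e^{-cN/h^2}+e^{-cN^\kappa}\big).$$
Let $1\le A\le\sqrt N$, and let $h$ be the power of $2$ in $(\sqrt N/(2A),\sqrt N/A]$. Summing over dyadic scales and using \eqref{e:fine}, we get
$$\|\mu-\mu*\Phi_h\|\le Ce^{-cA^2}+C/N.$$
By \eqref{e:carl}, the centered Gaussian law $\mu_0$ of variance $\Var S_n$ obeys the same bound. Also $\|(\mu-\mu_0)*\Phi_h\|\le C\sqrt N\beta_n/h$. Hence
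$$\dtv(V_n,\cN)\le C\big(A\beta_n+e^{-cA^2}+1/N\big).$$
The choice $A^2=C\log(2+\min\{1/\beta_n,N\})$ proves \eqref{e:rate}. Finally $\beta_n\to0$, because $V_n$ converges in law to $\cN$ and $\E V_n^2=1$. This proves Theorem \ref{t:main}.\qed

\section{Optimality}\label{s:opt}

The counterexamples use a field with many linear relations. For each approximate position of $(X_k)_{k\in\Lambda_n}$, one block of digits of $\ph$ is designed to cancel in $S_n$. A similar use of digits appears in interference alignment \cite{MA}.

\subsection{A field of low rank}

Let $\mathfrak H=L^2([1,2];\mathbb C)$, with scalar product $\mathrm{Re}\int f\bar g$, and set
$$z_j(x)=\frac{x+ij}{x-ij},\qquad e_k=\prod_{j=1}^\nu z_j^{k_j}.$$
These are discrete exponentials, as in the theory of discrete analytic functions \cite{BMS}. The field $X_k=G(e_k)$ is stationary, with
$$\rho(k)=\int_1^2\cos\Big(2\sum_jk_j\arctan(j/x)\Big)dx.$$
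The second derivatives of the functions $\arctan(j/x)$ are analytic and linearly independent. So for each $x$ and each direction of $k$, some derivative of order at least two of the phase is non-zero. Van der Corput's lemma \cite[Chapter VIII]{St} and compactness give $|\rho(k)|\le C|k|^{-c}$. We fix $d$ such that $\rho\in\ell^d$.

For $j\ne l$, one checks that
\begin{equation}\label{e:rel}
(j-l)(z_jz_l-1)=(j+l)(z_j-z_l).
\end{equation}
Thus the four vectors at the corners of any unit square satisfy a real linear relation in which no coefficient vanishes.

\subsection{Proof of Theorem \ref{t:neg}(ii)}

Let $\nu=2$. For each $n\ge2$, a generic combination of the relations \eqref{e:rel} gives $\sum_k\lambda_kX_k=0$ with all $\lambda_k\ne0$.

Consider all choices of $n\ge2$ and of disjoint intervals $(I_k)_{k\in\Lambda_n}$ with rational endpoints. List them in a sequence, indexed by $p\ge1$, in which each occurs infinitely often. Let $\ell_p(x)=\lambda_kx$ on $I_k$, and $\ell_p(x)=x$ elsewhere. With braces denoting fractional parts, put
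$$A_p=\lfloor2^p\{T_p\ell_p\}\rfloor,\qquad Q_p=2^{1+\dots+p},\qquad\psi=\sum_{p\ge1}A_p/Q_p.$$
By the Riemann-Lebesgue lemma, we can choose $T_p$ inductively so that, under $\gamma$, each value of $A_p$ has conditional probability at most $2^{-p}(1+2^{-p})$ given $A_1,\dots,A_{p-1}$. Then $\psi(X_0)$ has a bounded density.

If $X_k\in I_k$ for all $k$, then $\sum_k\ell_p(X_k)=0$. In that case $y=\sum_k\psi(X_k)$ satisfies $\dist(Q_{p-1}y,\Z)\le N2^{-p}$. The $X_k$ are a.s.\ distinct, so this happens for infinitely many $p$. By the Borel-Cantelli lemma, the real numbers $y$ with this property form a Lebesgue null set.

Finally, subtract from $\psi$ a step function with the same Hermite coefficients of orders less than $d$. It takes finitely many values, so the bounded density and the singularity of the sums are preserved.\qed

\subsection{Proof of Theorem \ref{t:neg}(i)}

Let $\nu\ge8$ be even. For large $R$, set
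$$n=\lceil e^{4R^2/(\nu-6)}\rceil,\qquad A=[R+1,R+2].$$

\begin{lemma}\label{l:span}
The span of $(e_k)_{k\in\Lambda_n}$ has dimension $m\le Cn$. With probability at least $1-Ce^{-R^2}$, each of these vectors is a linear combination of $\{e_l:l\in\Lambda_n,\ X_l\in A\}$ with coefficients bounded by $e^{Cn^2}$.
\end{lemma}

\begin{proof}
Multiplication by $\prod_j(x-ij)^n$ turns $e_k$ into a polynomial of degree $\nu n$, with Gaussian integer coefficients of size at most $C^n$. So $m\le Cn$. By selecting $m$ real coordinates, we get vectors $p_k\in\Z^m$ of norm at most $C^n$ that span $\R^m$ and satisfy exactly the same linear relations as the $e_k$. By Cramer's rule, it suffices to show that the $p_l$ with $X_l\in A$ span $\R^m$.

A non-zero linear form is non-zero on at least $n^{\nu/2}$ of the $p_k$. To see this, fix all coordinates of $k$ but two, so that the form does not vanish on the resulting $n\times n$ array. Either every row contains a non-zero value, or a zero row is next to a non-zero row. In the second case, \eqref{e:rel} shows that the latter row has no zero entry. So the array has at least $n$ non-zero values. Induction on pairs of coordinates proves the assertion.

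For the current family of vectors, put $\Sigma=\sum p_kp_k^{\top}$. Initially $\det\Sigma\le e^{C_1n^2}$, and $\det\Sigma\ge1$ as long as the family spans $\R^m$. Let $\tau=2C_1n^{2-\nu/2}$. Whenever some vector has $p_k^\top\Sigma^{-1}p_k>\tau$, delete it. This multiplies $\det\Sigma$ by less than $1-\tau$. The family still spans after fewer than $n^{\nu/2}$ deletions, so the procedure stops after at most $n^{\nu/2}/2$ of them. The remaining vectors $q_k=\Sigma^{-1/2}p_k$ satisfy
$$\sum q_kq_k^\top=\mathrm{Id},\qquad|q_k|^2\le\tau,\qquad\sum|q_k|^2=m.$$

Choose a function $a$ supported in $A$ such that $a-1$ has Hermite rank at least $d$. We can take a polynomial of degree less than $d$, bounded by $CR^d$ on $A$, divided by the Gaussian density. Then $\int a^2d\gamma\le e^{R^2}$. By \eqref{e:geb},
\begin{align*}
\E\Big\|\sum a(X_k)q_kq_k^\top-\mathrm{Id}\Big\|_{\rm HS}^2&\le e^{R^2}\sum_{k,l}|\rho(k-l)|^d|q_k|^2|q_l|^2\\
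&\le e^{R^2}B\tau m\le Ce^{-R^2}.
\end{align*}
When this norm is less than $1$, the matrix $\sum a(X_k)q_kq_k^\top$ is invertible. The vectors with $X_k\in A$ then span $\R^m$.
\end{proof}

\begin{lemma}\label{l:pert}
Let $\ph_0$ be Lipschitz and piecewise affine, with $|\ph_0|\le1$ and $O(x)$ pieces in $[-x,x]$. For $R$ large and any $\tau>0$, there is a continuous function $\xi$ with finitely many affine pieces such that:
\begin{enumerate}
\item[(a)] $\xi$ is supported in $[R,R+3]$, $|\xi|\le\tau$, and $\xi$ has Hermite rank at least $d$;
\item[(b)] $|\xi'|$ takes its values in $[0,\frac12]\cup[2,e^{Cn^2}]$;
\item[(c)] with probability at least $1-Ce^{-R^2}-C/N$, the sum $\sum_k(\ph_0+\xi)(X_k)$ lies in a deterministic set of Lebesgue measure at most $1$.
\end{enumerate}
The constant $C$ does not depend on $R$ or $\tau$.
\end{lemma}

\begin{proof}
Divide $[-N,N]$ into at most $CN^4$ intervals, called \emph{cells}, of length at most $N^{-3}$. We arrange that $\ph_0$ is affine on each cell and that $A$ is a union of cells. A \emph{pattern} is an assignment of cells to the $X_k$ that has positive probability. Patterns are regions of an arrangement of at most $CN^5$ hyperplanes in dimension $m$. Their number is therefore at most $(CN^5)^m\le e^{n^2}$.

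Call a pattern \emph{good} if its cells are distinct and the conclusion of Lemma \ref{l:span} holds on it. Since $\vartheta<1$, the good patterns have total probability at least $1-Ce^{-R^2}-C/N$. Number them $1,\dots,P$.

On the pattern $p$ we can solve $\sum_k(\ph_0'(X_k)+\lambda_k)e_k=0$ with constants $|\lambda_k|\le e^{Cn^2}$ that vanish unless $X_k\in A$. Let $\ell_p(x)=\lambda_kx$ on the cell of $X_k$, and $\ell_p=0$ elsewhere. Then $\sum_k(\ph_0+\ell_p)(X_k)$ equals a constant $c_p$ on this pattern.

Put $\psi_0=\ell_0=\ell_{P+1}=0$ and, for $1\le p\le P+1$,
$$\psi_p=\ell_p+\tau_p\lfloor(\psi_{p-1}-\ell_p)/\tau_p\rfloor.$$
The numbers $\tau_1\le\frac12$ and $\tau_{p+1}\le\tau_p/2$ are chosen successively, as small as needed. Each $\psi_p$ vanishes outside $A$, has finitely many affine pieces, and has the slopes of $\ell_p$. We take right-continuous versions.

The difference $\psi_p-\psi_{p-1}$ is bounded by $\tau_p$. Its total variation is at most $2\int|\ell_p'-\ell_{p-1}'|+1$ if $\tau_p$ is small enough. So $\psi=\psi_{P+1}$ is a step function with $|\psi|\le2\tau_1$ and total variation $V\le e^{Cn^2}$. Also $|\psi-\psi_p|\le2\tau_{p+1}$. On the pattern $p$, it follows that
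$$\sum_k(\ph_0+\psi)(X_k)\in\big(c_p+\tau_p\Z+[-2N\tau_{p+1},2N\tau_{p+1}]\big)\cap[-2N,2N].$$
We choose $\tau_{p+1}$ so small that this set has measure at most $2^{-p}$.

Now form $\psi^L$ as in \eqref{e:env}, with $L=N^2(V+3)$. It is piecewise affine with slopes $0,\pm L$, is bounded by $2\tau_1$, and is supported in $[R,R+3]$. It equals $\psi$ outside a set of measure $CN^{-2}$.

Before choosing $\tau_1$, fix continuous piecewise affine functions $\xi_0,\dots,\xi_{d-1}$ supported in $[R,R+N^{-2}]$, with $\int\xi_iH_j\,d\gamma=\mathbf 1_{i=j}$ for $i,j<d$. Set
$$\xi=\psi^L-\sum_{i<d}\Big(\int\psi^LH_i\,d\gamma\Big)\xi_i.$$
Properties (a) and (b) hold if $\tau_1$ is small. Property (c) holds because $\xi=\psi$ outside a set of measure $CN^{-2}$.
\end{proof}

We can now construct $\ph$. Start from $\dist(x,\tau\Z)$. As above, remove its Hermite coefficients of orders less than $d$ by a piecewise affine correction, supported in $[0,1]$. For small $\tau$, the result is bounded by $1/2$, and its slopes have modulus in $[\frac12,\frac32]$.

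Apply Lemma \ref{l:pert} repeatedly, each time adding $\xi$ to the current function. At stage $j\ge1$, take $\tau=2^{-j-1}$ and $R_j\in\mathcal R$, and let $n_j,N_j$ be the corresponding sizes. Choose $R_j>1$ so large that:
\begin{itemize}
\item the probability in (c) is at least $1-1/j$;
\item $1+e^{Cn_j^2}\le\exp(e^{12R_j^2/(\nu-6)})$;
\item if $j\ge2$, then $R_j>R_{j-1}+3$ and $N_{j-1}\gamma([R_j,\infty))\le1/j$.
\end{itemize}

The limit $\ph$ is bounded and locally Lipschitz, has Hermite rank at least $d$, and obeys the stated bounds on $\ph'$. It is piecewise affine with non-zero slopes. Hence $\ph(X_0)$ has a density and $\sigma>0$. With probability at least $1-2/j$, the sum $S_{n_j}$ lies in a fixed set of Lebesgue measure at most $1$. Since $\Var S_{n_j}\to\infty$, we conclude that $\dtv(V_{n_j},\cN)\to1$.\qed

\subsection{Proof of Theorem \ref{t:thr}}

Assume (b), and let $\ph$ be as in (a). Then $L_\ph(\ep)\le W(\sqrt{2\log(2/\ep)})$, so \eqref{e:L} holds for every $\alpha>0$. If $\ph'$ is not a polynomial, apply Theorem \ref{t:main}. Otherwise $\ph$ is a polynomial, and \cite{NPo} applies.

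If (b) fails, then for some even $\nu\ge8$ the set
$$\mathcal R=\{R:\ W(R)\ge\exp(e^{12R^2/(\nu-6)})\}$$
is unbounded. The pair given by Theorem \ref{t:neg}(i) then violates (a).\qed

\section{Appendix: Proof of Theorem \ref{t:geb}}

If some $\tau_a=0$, then $h_a$ is centered and independent of the other factors, and the expectation vanishes. So assume that all $\tau_a>0$.

Write $h_a=f_a(\xi_a)$, where $\xi_a$ is a standard Gaussian vector generating the restriction of $G$ to $E_a$. The cross-covariance matrices $T_{ab}$ have norms $\theta_{ab}$. Put $r_0=1$ and $r_a=(j\tau_a/\delta)^{1/2}\le\sqrt\delta$ for $a\ge1$.

Let $T'$ be the block matrix with identity diagonal blocks and off-diagonal blocks $T_{ab}/(r_ar_b)$. For $a,b\ge1$, we have $\theta_{ab}\le\sqrt{\tau_a\tau_b}$ and $\theta_{a0}\le\tau_a\le\delta/j$. So every off-diagonal block of $T'$ has norm at most $\delta/j$, and $\|T'-\mathrm{Id}\|\le\delta$. In particular, $T'$ is the covariance matrix of a Gaussian vector $(\xi_a')$.

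With independent standard Gaussian vectors $Z_a$, the family $(r_a\xi'_a+\sqrt{1-r_a^2}\,Z_a)$ has the law of $(\xi_a)$. Let $U_r$ be the Mehler operator, which multiplies the $q$-th chaos by $r^q$. Integrating out the $Z_a$ and applying \eqref{e:cdp} to $(\xi_a')$, we get
$$|\E h_0\cdots h_j|=\Big|\E\prod_a(U_{r_a}f_a)(\xi_a')\Big|\le\|f_0\|_{1+\delta}\prod_{a\ge1}\|U_{r_a}f_a\|_2.$$
The rank assumption and Nelson's hypercontractive inequality give
$$\|U_{r_a}f_a\|_2\le(r_a/\sqrt\delta)^{d_a}\|U_{\sqrt\delta}f_a\|_2\le(Q\tau_a)^{d_a/2}\|f_a\|_{1+\delta}.$$
This completes the proof.\qed

\end{document}
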